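\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\quot{/\!\!/}
\def\mal{\! \cdot \!}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Div{{\rm div}}
\def\Supp{{\rm Supp}}
\def\Spec{{\rm Spec}}
\def\Sym{{\rm Sym}}
\def\pr{{\rm pr}}

\begin{document}

\title[GIT of Weil divisors via affine sections]
      {Geometric Invariant Theory of Weil divisors \\
       via affine sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hausen's theorems on the
semistable points of linearized Weil divisors:
the description of the quasiprojective and the divisorial
good quotients of a normal variety,
and the Hilbert-Mumford theorem without projectivity or ampleness.
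The latter is reduced to Hilbert's criterion for nullforms
by two facts: the sections with affine nonvanishing
locus span an ideal, and two parabolic subgroups
share a maximal torus.
The applications to semisimple groups are recovered as well.
\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act on a normal variety $X$.
Which invariant open subsets of $X$ have a good quotient,
and how can one find them by means of a maximal torus?
Mumford~\cite{Mu} constructs such subsets from linearized
line bundles.
Hausen~\cite{Ha} allows instead a linearized Weil divisor $D$,
or a linearized finitely generated group $\Lambda$ of
Weil divisors, and obtains a complete answer for
quasiprojective and for divisorial quotient spaces.
The purpose of this note is to prove his results
in full generality by a more direct method.

The first result is~\cite[Thms.~3.3, 3.5]{Ha};
see Theorem~\ref{quots}.

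\begin{introthm}
The sets $X^{ss}(D,G)$ have quasiprojective good quotients,
and the sets $X^{ss}(\Lambda,G)$ have divisorial ones.
Conversely, an invariant open subset of $X$ with a
quasiprojective (divisorial) good quotient is saturated
in a set of the first (second) kind.
\end{introthm}

For a single divisor, our argument follows Mumford and Hausen.
For groups of divisors, the proof in~\cite{Ha} rests on the
theory developed in~\cite{Ha0}.
We do not need this theory: one glueing of affine quotients
covers both cases.

The main simplification concerns the Hilbert-Mumford
theorem~\cite[Thm.~4.1]{Ha}, which has the longest proof
in that article; see Theorem~\ref{himu}.

\begin{introthm}
For every maximal torus $T \subset G$, one has
$$
X^{ss}(D,G) = \bigcap_{g \in G} g \mal X^{ss}(D,T),
\qquad
X^{ss}(\Lambda,G) = \bigcap_{g \in G} g \mal X^{ss}(\Lambda,T).
$$
\end{introthm}

The original proof embeds a torus bundle over the ample locus
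equivariantly into an affine variety.
It describes the unstable points in terms of the boundary
of this embedding and of fixed points and limits of
an auxiliary torus action on two affine quotients.
Each of the three sources of instability is then treated
by a separate lemma, and groups of divisors require further
results of~\cite{Ha0}.

We use none of these steps.
The homogeneous sections with affine nonvanishing locus
span an ideal.
So affineness is automatic for all invariants formed
from such sections, and the first formula becomes
a statement on nullforms in a finite dimensional representation.
For the second formula, we cut $\Lambda$ by a hyperplane
and apply the same argument on either side.
This produces two parabolic subgroups, and any maximal torus
contained in both detects the instability.
The only input from instability theory is the classical
criterion for nullforms, which~\cite{Ha} also uses,
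in a stronger form.

Finally, in Section~\ref{sec:semisimple}, we deduce the results
of~\cite[Sec.~5]{Ha} on semisimple groups, including the
projectivity criterion.
Here we can dispense with equivariant completions.

The two facts behind our proof are not new.
Borelli~\cite{Bor} showed that the members of a complete linear
system having an affine complement form a linear system.
Comparing two one parameter subgroups in a common maximal torus of
their parabolic subgroups is a device of
Mumford~\cite[Sec.~2.2]{Mu} and Kempf~\cite{Ke}.
Our sets of degrees $\Sigma_G(x)$ are a variant of the orbit
monoids of~\cite{BeHa}.
What we contribute is the way these are combined;
we know of no earlier proof of the second theorem other than
Hausen's.
Recently, Zhang~\cite{Zh} proved Bia\l ynicki-Birula's
conjectures~\cite[12.1, 12.2]{BB} by means of existence criteria for
good moduli spaces of stacks.
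His theorem concerns sets that are maximal among those with a
separated quotient, rather than sets of semistable points,
and it is not used here.

\section{Affine sections and semistability}
\label{sec:affine}

In this section, we recall the definitions of~\cite{Ha}
and express semistability in terms of an ideal.
The ground field $\KK$ is algebraically closed of
characteristic zero.
Varieties are irreducible and separated, prevarieties may be
nonseparated, and points are closed.
Reductive groups need not be connected.
Throughout, a linear algebraic group $G$ acts
on a normal variety $X$ via $\alpha \colon G \times X \to X$.

We treat two cases at once.
In the {\em divisor case}, $\Lambda = \NN D$ for a Weil
divisor~$D$ on $X$.
We regard the multiples $nD$ as formal symbols, so that $D=0$
is no exception.
In the {\em group case}, $\Lambda$ is a finitely generated
group of Weil divisors on $X$.
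Let $\Lambda_\QQ$ be the rational vector space generated
by $\Lambda$, and set
$$
\mathcal{A} := \bigoplus_{E \in \Lambda} \mathcal{O}_X(E),
\qquad
R := \mathcal{A}(X) = \bigoplus_{E \in \Lambda} R_E .
$$
For $f \in R_E$, let $X_f$ be the set of points at which
$f$ generates $\mathcal{O}_X(E)$.
If $f \ne 0$, this is the complement of $\Supp(\Div(f)+E)$.
We have $X_{fh} = X_f \cap X_h$.
If $f$ and $h$ have the same degree, then $h/f$ is a regular
function on $X_f$ with nonvanishing locus $X_f \cap X_h$.

A {\em $G$-linearization\/} of $\Lambda$ is an isomorphism
$\alpha^* \mathcal{A} \to \pr_X^* \mathcal{A}$ of graded
$\mathcal{O}_{G \times X}$-algebras satisfying the usual
cocycle condition, compare~\cite[Sec.~1.3]{Mu}.
It lets $G$ act on the sheaf $\mathcal{A}$, compatibly with
the action on $\mathcal{O}_X$.
Consequently, $X_{g \cdot f} = g \mal X_f$ holds,
and the locus where a given $E \in \Lambda$ is Cartier
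is invariant.
Moreover, $R$ is a rational $G$-module, with coaction
$R \to (\pr_X^*\mathcal{A})(G \times X) = \mathcal{O}(G) \otimes R$
given by the linearization.
If $\Lambda$ consists of invariant divisors, then
$\alpha^*E = \pr_X^*E$ holds for all $E \in \Lambda$.
This defines the {\em canonical linearization}, in which $G$ acts on
sections as it does on rational functions.

Fix a $G$-linearization of $\Lambda$.

\begin{definition}
\label{chartdef}
A homogeneous section $f \in R$ is {\em affine\/} if $X_f$
is affine (possibly empty) and all $E \in \Lambda$ are Cartier
on $X_f$.
A {\em $G$-chart\/} is a $G$-invariant affine section $f$
with the following property.
\begin{enumerate}
\item In the divisor case, $f$ has degree $nD$ with $n > 0$.
\item In the group case, the $E \in \Lambda$ for which
$\mathcal{O}_X(E)$ has a $G$-invariant generator over $X_f$
form a subgroup of finite index.
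\end{enumerate}
The set $X^{ss}(\Lambda,G)$ of {\em semistable points\/}
is the union of the $X_f$, where $f$ runs through the $G$-charts.
In the divisor case, we also write $X^{ss}(D,G)$.
\end{definition}

This is the semistability of~\cite[Defs.~3.2, 3.4]{Ha}.
Note that a $G$-chart is an $H$-chart for every closed
subgroup $H \subset G$.

\begin{lemma}
\label{ideal}
The affine sections of degree $E$ form a $G$-submodule
$I_E \subset R_E$, and the direct sum of the $I_E$
is an ideal of $R$.
\end{lemma}

\begin{proof}
Translates and scalar multiples of affine sections are affine.
Let $f$ be affine and $h \ne 0$ homogeneous.
Then $X_{fh}$ arises from the affine set $X_f$ by removing an
effective Cartier divisor, so $fh$ is affine.

Now let $f, f' \in I_E$ and $s := f+f'$.
On $X_s$, the regular functions $f/s$ and $f'/s$ add up to one.
Their nonvanishing loci $X_{fs}$ and $X_{f's}$ thus cover $X_s$,
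and they are affine by the first step.
Hence all divisors of $\Lambda$ are Cartier on $X_s$.
Moreover, $X_s$ is affine, as is any variety carrying
functions that generate the unit ideal and have affine
nonvanishing loci~\cite[Thm.~5.2.1]{EGA}.
\end{proof}

To a point $x \in X$ we associate the set of degrees
$$
\Sigma_G(x) :=
\{E \in \Lambda; \; x \in X_f \text{ for some } f \in I_E^G\}.
$$

\begin{lemma}
\label{span}
A point $x$ lies in $X^{ss}(\Lambda,G)$ if and only if
$\Sigma_G(x)$ is nonempty and spans $\Lambda_\QQ$.
\end{lemma}

\begin{proof}
In the divisor case, this is the definition.
Consider the group case.
Suppose that $f_1, \ldots, f_k$, where $k \ge 1$, are invariant
affine sections whose degrees span $\Lambda_\QQ$
and that $x$ lies in all $X_{f_i}$.
Then $f := f_1 \cdots f_k$ is a chart with $x \in X_f$, because
each $f_i$ is an invariant generator over $X_f$.

Conversely, let $f$ be a chart with $x \in X_f$, and let $h$ be an
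invariant generator of $\mathcal{O}_X(E)$ over $X_f$.
Then $\Div(h)+E$ is supported in $X \setminus X_f$.
So, for large~$n$, the invariant section $f^nh$ is global and
satisfies $X_{f^nh} = X_f$.
Thus $\Sigma_G(x)$ contains $\deg(f)$ and $n \deg(f)+E$.
Since the $E$ in question span $\Lambda_\QQ$, so does $\Sigma_G(x)$.
\end{proof}

\section{Construction of quotients}
\label{sec:quotients}

From now on, $G$ is reductive.
A {\em good quotient\/} of an invariant open set $U \subset X$ is
an invariant affine morphism $p \colon U \to Y$ to a prevariety
with $\mathcal{O}_Y = p_*(\mathcal{O}_U)^G$.
It is surjective and categorical, hence unique, and one writes
$Y = U \quot G$.
For affine $U$, it exists with $Y = \Spec(\mathcal{O}(U)^G)$,
see~\cite[Thm.~1.1]{Mu}.
An open subset of $U$ is {\em $G$-saturated\/} if it is the
inverse image of an open subset of $Y$.
A prevariety is {\em divisorial\/} if it is covered by affine
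complements of effective Cartier divisors.

\begin{theorem}
\label{quots}
Let a reductive group $G$ act on a normal variety $X$.
\begin{enumerate}
\item
If $\Lambda$ is $G$-linearized, then $X^{ss}(\Lambda,G)$ has a
good quotient, and $X_f$ is $G$-saturated in $X^{ss}(\Lambda,G)$
for every $G$-chart $f$.
The quotient space is quasiprojective in the divisor case
and divisorial in the group case.
\item
Let $U \subset X$ be an invariant open set with a quasiprojective
(divisorial) good quotient.
Then there is a canonically linearized $\Lambda$,
belonging to the divisor case (group case), such that $U$
is a union of sets $X_f$ with $G$-charts $f$.
In particular, $U$ is $G$-saturated in $X^{ss}(\Lambda,G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), cover $X^{ss}(\Lambda,G)$ by sets $X_i := X_{f_i}$
with charts $f_1, \ldots, f_r$.
After replacing the $f_j$ with powers, the sheaf
$\mathcal{O}_X(\deg(f_j))$ has an invariant generator $h_{ij}$
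over $X_i$ for all $i,j$.
In the divisor case, we achieve this by making all degrees equal
and taking $h_{ij} := f_i$.
The function $u_{ij} := f_j/h_{ij} \in \mathcal{O}(X_i)^G$
has nonvanishing locus $X_i \cap X_j$.
So, for $Y_i := \Spec(\mathcal{O}(X_i)^G)$, we have
$$
(Y_i)_{u_{ij}}
= \Spec(\mathcal{O}(X_i \cap X_j)^G)
= (Y_j)_{u_{ji}}.
$$
These identifications are compatible, since all rings involved
are subrings of $\KK(X)$.
Glueing yields a good quotient $p \colon X^{ss}(\Lambda,G) \to Y$
with $p^{-1}(Y_i) = X_i$.
Any given chart may be included among the $f_i$,
which proves the claim on saturation.

For fixed $j$, the ratios $u_{ij}/u_{kj} = h_{kj}/h_{ij}$ are
units on $Y_i \cap Y_k$.
Hence the $u_{ij}$ define an effective Cartier divisor with
complement $Y_j$, and $Y$ is divisorial.
In the divisor case, $[f_1 : \ldots : f_r]$ defines a
morphism $Y \to \PP_{r-1}$ under which the standard affine
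open sets have the inverse images $Y_j$.
This morphism is affine, so $Y$ is quasiprojective.

For (ii), we may assume $U \ne \emptyset$.
Let $p \colon U \to Y$ be the quotient; then $Y$ is
irreducible and normal.
Choose effective Cartier divisors $E_1, \ldots, E_r$ on $Y$
whose complements $Y_i$ are nonempty, affine and cover $Y$,
and set $U_i := p^{-1}(Y_i)$.
Let $B$ be the sum of the prime divisors of $X$ lying in
$X \setminus U$.
As in~\cite{Ha}, we extend $p^*E_i$ to the invariant divisor
$$
D_i := \overline{p^*E_i} + B.
$$
Its components are precisely the prime divisors of $X$
missing $U_i$.
So the complement $V$ of $\Supp(D_i)$ satisfies
$\mathcal{O}(V) = \mathcal{O}(U_i)$, by normality.
Since $U_i$ is affine, we obtain a morphism $V \to U_i$
extending the identity of $U_i$.
As $X$ is separated, this morphism agrees with the inclusion
$V \subset X$.
Thus $X \setminus \Supp(D_i) = U_i$ holds.

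If $Y$ is quasiprojective, we can take $E_i = E_1 + \Div(h_i)$
with rational functions~$h_i$.
Set $D := D_1 + mB$ and $f_i := p^*h_i$.
For large $m$, the divisor $\Div(f_i) + D$ is effective and has
the same support as $D_i$.
Since $D$ is Cartier on $U$, the $f_i \in R_D$ are charts with
$X_{f_i} = U_i$.

If $Y$ is divisorial, we can arrange that every $E_k$ is principal
on every $Y_i$.
Indeed, given $y \in Y_i$, choose $a \in \mathcal{O}(Y_i)$ with
$a(y) \ne 0$ such that all $E_k$ are principal on $(Y_i)_a$.
For large $n$, the divisor $nE_i + \Div(a)$ is effective with
complement $(Y_i)_a$.
Finitely many of these new divisors suffice to cover $Y$, and they
are as wanted, each being linearly equivalent to a multiple
of an old one.
Now let $\Lambda$ be the group generated by the $D_i$.
Then every $E \in \Lambda$ has an invariant equation on each $U_i$.
So $f_i := 1 \in R_{D_i}$ is a chart with $X_{f_i} = U_i$.
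\end{proof}

\section{The Hilbert-Mumford theorem}
\label{sec:himu}

We now compare semistability for $G$ with semistability
for a maximal torus.

\begin{theorem}
\label{himu}
Let a reductive group $G$ with maximal torus $T$ act on a normal
variety $X$, and let $\Lambda$ be $G$-linearized.
Then, in the divisor case as well as in the group case,
$$
X^{ss}(\Lambda,G) = \bigcap_{g \in G} g \mal X^{ss}(\Lambda,T).
$$
\end{theorem}

We use two classical facts.
The first is Hilbert's criterion for nullforms,
see~\cite[Thm.~2.1]{Mu} or~\cite[Thm.~4.2]{Bi}:
if all homogeneous invariants of positive degree vanish at a
vector $v$ of a finite dimensional $G$-module, then there is a
one parameter subgroup $\lambda$ of $G$ with
$\lim_{t \to 0} \lambda(t) \mal v = 0$.
The second concerns the parabolic subgroups
$$
P(\lambda) :=
\{g \in G^0; \;
\lim_{t \to 0} \lambda(t) g \lambda(t)^{-1} \text{ exists}\}
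$$
of the identity component $G^0$, see~\cite[Prop.~8.4.5]{Sp}:
any two Borel subgroups, and hence any two parabolic subgroups,
of $G^0$ contain a common maximal torus of $G^0$,
see~\cite[Cor.~14.13]{Bo}.

\begin{lemma}
\label{parabolic}
Let $x \in X$ be a point at which all $E \in \Lambda$ are Cartier.
Let $C \subset \Lambda \setminus \Sigma_G(x)$ be closed under
addition, and let $M \subset \bigoplus_{E \in C} I_E$
be a finite dimensional $G$-submodule.
Then there is a parabolic subgroup $P \subset G^0$ such that
$x \notin X_f$ holds for every maximal torus $S \subset P$
and every homogeneous $f \in M^S$.
\end{lemma}

\begin{proof}
Choose local equations $t_E$ at $x$ for the $E \in \Lambda$
such that $t_{E+E'} = t_E t_{E'}$; it suffices to choose them
on a basis.
Sending $f \in R_E$ to $(ft_E)(x)$ defines an algebra
homomorphism $\varepsilon \colon R \to \KK$.
For homogeneous $f$, we have $\varepsilon(f) \ne 0$ if and only if
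$x \in X_f$.
Let $v \in M^*$ be the restriction of $\varepsilon$ to $M$.

An invariant form of degree $k > 0$ on $M^*$ is an element
$F \in \Sym^k(M)^G$.
Multiplying out in $R$ turns it into an invariant
$\overline{F} \in R$ with $F(v) = \varepsilon(\overline{F})$.
By Lemma~\ref{ideal}, the homogeneous components of $\overline{F}$
are invariant affine sections, and their degrees lie in $C$.
Since $C$ misses $\Sigma_G(x)$, we obtain $F(v) = 0$.
Thus Hilbert's criterion provides a $\lambda$ with
$\lambda(t) \mal v \to 0$.

Set $P := P(\lambda)$, and let $S \subset P$ be a maximal torus.
For a suitable $p \in P$, the conjugate $\lambda' := p \lambda p^{-1}$
lies in $S$, and we have
$$
\lambda'(t) \mal v
\; = \;
p \, \bigl(\lambda(t) p^{-1} \lambda(t)^{-1}\bigr) \, \lambda(t) \mal v
\; \to \; 0
\qquad (t \to 0).
$$
For $f \in M^S$, this gives
$\varepsilon(f) = v(f) = (\lambda'(t) \mal v)(f) \to 0$,
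that is, $\varepsilon(f) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{himu}]
The left hand side is $G$-invariant and contained in
$X^{ss}(\Lambda,T)$, which gives ``$\subset$''.
Suppose that $x$ belongs to the right hand side but not to
the left.
As $x$ is $T$-semistable, all $E \in \Lambda$ are Cartier at $x$.

By Lemma~\ref{span} and quasicompactness of $X^{ss}(\Lambda,T)$,
there is a finite set $\mathcal{F}$ of $T$-invariant affine
sections such that, for each $y \in X^{ss}(\Lambda,T)$,
the degrees of the $f \in \mathcal{F}$ with $y \in X_f$
form a nonempty set spanning $\Lambda_\QQ$.

If $\Sigma_G(x)$ is empty, set $C_+ := C_- := \Lambda$.
Otherwise, Lemma~\ref{span} gives a linear form $\mu \ne 0$ on
$\Lambda_\QQ$ vanishing on $\Sigma_G(x)$, and we set
$$
C_+ := \{E \in \Lambda; \; \mu(E) > 0\},
\qquad
C_- := \{E \in \Lambda; \; \mu(E) < 0\}.
$$
In either case, $C_+$ and $C_-$ are closed under addition and
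miss $\Sigma_G(x)$, and every nonempty subset of $\Lambda$
spanning $\Lambda_\QQ$ meets $C_+ \cup C_-$.

Let $M_\pm$ be the $G$-module generated by the
$f \in \mathcal{F}$ with degree in $C_\pm$.
It has finite dimension and, by Lemma~\ref{ideal},
lies in $\bigoplus_{E \in C_\pm} I_E$.
Lemma~\ref{parabolic} provides parabolic subgroups $P_+$ and $P_-$.
Choose a maximal torus $S = gTg^{-1}$ contained in both.
Since $g^{-1} \mal x$ is $T$-semistable, it lies in $X_f$ for some
$f \in \mathcal{F}$ with degree in $C_+ \cup C_-$.
But then $g \mal f$ belongs to $M_+^S$ or to $M_-^S$,
and $x \in X_{g \cdot f}$ holds.
This contradicts the choice of $P_+$ and $P_-$.
\end{proof}

\section{Actions of semisimple groups}
\label{sec:semisimple}

For completeness, we derive the remaining theorems
of the introduction of~\cite{Ha}.
Let $G$ be connected and semisimple, $T \subset G$ a maximal torus,
and $N$ its normalizer.
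Recall that the trivial character is the only character of $T$
fixed by $N/T$.

For $H = T$ or $H = N$, an $H$-invariant open subset of $X$ is a
{\em qp-maximal\/} ({\em d-maximal\/}) {\em $H$-set\/}
if it has a quasiprojective (divisorial) good quotient by $H$
and is not $H$-saturated in a strictly larger open set with
this property.

\begin{theorem}
\label{maximal}
Let $U \subset X$ be open and $N$-invariant, and set
$W(U) := \bigcap_{g \in G} g \mal U$.
Suppose that one of the following holds:
\begin{enumerate}
\item $U$ is a qp-maximal $T$-set,
\item $U$ has a projective good quotient by $T$,
\item $U$ is a d-maximal $N$-set.
\end{enumerate}
Then $W(U)$ is open and $T$-saturated in $U$, and it has a good
quotient by $G$, which is quasiprojective in case~(i),
projective in case~(ii), and divisorial in case~(iii).
\end{theorem}

\begin{theorem}
\label{projective}
Let $U \subset X$ be a nonempty $N$-invariant open set with a
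projective good quotient by $T$.
Then $X$ is projective, $X = G \mal U$ holds, and
$U = X^{ss}(L,T)$ for an ample $G$-linearized line bundle $L$.
\end{theorem}

As in~\cite{Ha}, the link to the preceding sections is
an extension of linearizations.
We use that every line bundle on a normal $G$-variety has a
$G$-linearizable positive power~\cite[Prop.~2.4]{KKLV},
and that every unit of $\mathcal{O}(G)$ is a scalar multiple of a
character~\cite[Prop.~1.2]{KKV}, hence constant.

\begin{lemma}
\label{extend}
If $\Lambda$ is $N$-linearized, then for some $m > 0$ the induced
$N$-linearization of $m\Lambda$ extends to a $G$-linearization.
\end{lemma}

\begin{proof}
Isomorphisms of reflexive sheaves on a normal variety extend
uniquely across closed sets of codimension at least two.
So we may assume that $X$ is smooth.
Choosing a basis of $\Lambda$, we are reduced to a single
$N$-linearized line bundle.
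After passing to a power, it also carries a $G$-linearization.
The two resulting $N$-linearizations differ by a morphism
$c \colon N \times X \to \KK^*$ with
$$
c(nn',x) = c(n,n' \mal x) \, c(n',x).
$$
The unit $g \mapsto c(n,g \mal x)$ on $G$ is constant.
Hence $n \mapsto c(n,x)$ is a character of $N$ for each $x$.
Its restriction to $T$ is fixed by $N/T$ and thus trivial.
So $c^{|N/T|} = 1$ holds, and the two $N$-linearizations agree on the
corresponding power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}~(i) and~(iii)]
Set $H := T$ in~(i) and $H := N$ in~(iii).
In~(i), dividing $U \quot T$ by the finite group $N/T$ gives a
quasiprojective good quotient of $U$ by $N$.
So, in both cases, Theorem~\ref{quots}~(ii) exhibits $U$ as a union
of sets $X_f$ with $N$-charts $f$ of some $\Lambda$.
Replacing $\Lambda$ with $m\Lambda$ and each $f$ with $f^m$,
we may assume by Lemma~\ref{extend} that $\Lambda$ is $G$-linearized.
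By Theorem~\ref{quots}~(i), the set $U$ is $H$-saturated in
$X^{ss}(\Lambda,H)$, and maximality gives $U = X^{ss}(\Lambda,H)$.
Consequently,
$$
X^{ss}(\Lambda,G)
\; \subset \; W(U)
\; \subset \; \bigcap_{g \in G} g \mal X^{ss}(\Lambda,T).
$$
Theorem~\ref{himu} yields $W(U) = X^{ss}(\Lambda,G)$.
Since $N$-charts and $G$-charts are $T$-charts,
all assertions follow from Theorem~\ref{quots}~(i).
\end{proof}

The following argument is a condensed form of the one in~\cite{Ha}.
The fact that every orbit contains a $T$-semistable point goes back to
Bia\l ynicki-Birula and \'Swi\c{e}cicka,
see the reference given in~\cite[Lemma~5.6]{Ha}.

\begin{proof}[Proof of Theorems~\ref{projective} and~\ref{maximal}~(ii)]
We may assume $U \ne \emptyset$.
A nonempty complete open subset of a variety is the whole variety.
Thus $U$ is a qp-maximal $T$-set, and the preceding proof gives
$U = X^{ss}(D,T)$ with a $G$-linearized divisor $D$.
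Cover $U$ by nonempty sets $X_{f_1}, \ldots, X_{f_r}$ with
$T$-charts $f_i$.
Any $a \in \mathcal{O}(X_{f_i})$ satisfies $af_i^k \in R$ for
large $k$.
Hence, after replacing the $f_i$ with powers, there is a finite
dimensional $G$-module $M \subset R_{nD}$ containing all $f_i$ such that
the functions $h/f_i$, where $h \in M$, generate the algebra
$\mathcal{O}(X_{f_i})$ for each $i$.

The module $M$ defines an equivariant morphism $\varphi$ from
$\bigcup_{h \in M} X_h$ to $\PP(M^*)$.
Let $Z$ be the closure of its image, and write
$Z^{ss} := Z^{ss}(\mathcal{O}(1),T)$ for Mumford's set of
semistable points.
By the choice of $M$, the set $\varphi^{-1}(Z_{f_i}) = X_{f_i}$ maps
isomorphically onto $Z_{f_i}$.
So $\varphi$ identifies $U$ with a $T$-saturated open subset of
$Z^{ss}$.
Since $U \quot T$ is complete, this subset is all of $Z^{ss}$.

Given $z \in Z$, choose a $T$-eigenvector $h \in M$ not vanishing
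at $z$.
The product of the $w \mal h$, where $w$ runs through a set of
representatives of $N/T$, is $T$-invariant, because its weight is
fixed by $N/T$.
No factor vanishes identically on the irreducible set $G \mal z$,
and hence neither does the product.
This shows $Z = G \mal Z^{ss}$.

By equivariance, $\varphi$ is an isomorphism from $G \mal U$ onto $Z$.
So $G \mal U$ is projective and therefore equals $X$.
The ample $G$-linearized bundle $L := \varphi^*\mathcal{O}(1)$
satisfies $U = X^{ss}(L,T)$, which proves Theorem~\ref{projective}.
Finally, Theorem~\ref{himu} gives $W(U) = X^{ss}(L,G)$.
This set is open and $T$-saturated in $U$, and its quotient by $G$ is
the projective spectrum of the algebra of invariant sections
of the powers of $L$.
\end{proof}

\end{document}
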